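\documentclass[12pt,reqno,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\Li{{\rm Li}}
\def\ord{\operatorname{ord}}
\def\dlog{\operatorname{dlog}}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\LL{\mathcal{L}}
\def\PP{\mathcal{P}}

\begin{document}

\title{Functional equations of polylogarithms, ladders of algebraic functions, and torsion points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that, for $n>1425$, the $n$-logarithm has no non-trivial functional equation whose arguments are monomials in independent variables and one algebraic function of them.
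The bound is independent of the function, of the number of variables, and of the number of terms.
We also give an application to Goncharov's polylogarithmic complex.
\end{abstract}

\section{Introduction}\label{sec:intro}

The polylogarithm
\[ \Li_n(z)=\sum_{m\ge1}\frac{z^m}{m^n} \]
satisfies the inversion and distribution relations in every weight $n$. Other functional equations are called non-trivial.
Kummer \cite{Ku} found such equations up to weight $5$, and Gangl \cite{Ga} found them in weights $6$ and $7$.
Whether they exist in all weights is an old problem, for which we refer to Lewin's book \cite{Le} and to Zagier's appendix to it \cite{Za}.
In the negative direction, Wechsung \cite{We} showed that equations of a prescribed shape, modelled on Kummer's, do not continue to higher weight.

Numerical relations of high weight have mostly been sought among `ladders', in which all the arguments are powers of one algebraic number; Bailey and Broadhurst \cite{BB} reached weight $17$ in this way.
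The counterpart for functions is an equation with arguments
\[ \zeta\,x_1^{a_1}\cdots x_k^{a_k}\,y^{b}\qquad(\zeta\text{ a root of unity},\ a_1,\dots,a_k,b\in\Q), \]
where $y$ is an algebraic function of the variables $x_1,\dots,x_k$.
Without $y$ there are only trivial equations, so this is the first case of the problem. It contains the classical choice $y=1-x$, but $y$ may have any degree, and the exponents and the number of terms are unrestricted.

We settle the problem in this case: the weight of a non-trivial equation is bounded by an absolute constant.
We know of no earlier bound that is uniform in $y$.
The problem for unrestricted arguments is not solved here, and our method does not reach monomials in two or more additional algebraic functions.

The definitions and the theorem are given in Section~\ref{sec:main}.
Section~\ref{sec:curve} treats one variable. There a functional equation produces a curve in a two-dimensional torus and many torsion lines which meet it only at points of high incidence or at infinity.
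We control the tangencies by a Wronskian, as in Brownawell--Masser \cite{BM}, the torsion points by the argument of Beukers--Smyth \cite{BS}, and the incidences by Sz\'ekely's proof \cite{Sz} of the Szemer\'edi--Trotter theorem \cite{ST}.
In Section~\ref{sec:several} we pass to several variables and deduce a statement on Goncharov's complex.

\section{Functional equations of excess one}\label{sec:main}

\subsection{Definition}

Let $K$ be the function field of an irreducible complex variety, and let $\Omega$ be the space of its rational $1$-forms, regarded as a vector space over $\C$. Tensor products are over $\C$ until \S\ref{subsec:gon}.
For $n\ge2$ and $f\in K\setminus\{0,1\}$, put
\[ \beta_n[f]=\alpha^{\otimes(n-2)}\otimes(\alpha\otimes\alpha'-\alpha'\otimes\alpha),\qquad
\alpha=\dlog f,\quad \alpha'=\dlog(1-f), \]
and extend $\beta_n$ linearly to formal sums.

\begin{definition}
A \emph{functional equation of weight $n$} is a finite formal sum $\xi=\sum_i n_i[f_i]$, with $n_i\in\C$ and non-constant $f_i\in K$, such that $\beta_n(\xi)=0$.
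It is \emph{trivial} if it is a linear combination of the elements
\begin{equation}\label{triv}
[z]+(-1)^n[1/z],\qquad [z^m]-m^{n-1}\sum_{\zeta^m=1}[\zeta z]\qquad(z\in K\setminus\C,\ m\ge1).
\end{equation}
Its \emph{excess} is the rank of the subgroup of $K^\times$ generated by the $f_i$, minus the transcendence degree over $\C$ of the field they generate.
\end{definition}

The elements \eqref{triv} are annihilated by $\beta_n$.

\begin{remark}
The condition $\beta_n(\xi)=0$ is the usual symbol criterion (see \cite{Wo,Za}), taken modulo constants.
It holds whenever $\sum_i n_i\Li_n(f_i)$ is a linear combination of products of polylogarithms of lower weight, of total weight at most $n$: one compares the iterated integrals of length $n$ modulo shuffle products.
Ignoring constants and allowing complex coefficients only enlarge the class of equations that we exclude.
\end{remark}

\subsection{The bound on the weight}

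\begin{theorem}\label{main}
If $n\ge1426$, every functional equation of weight $n$ and of excess at most one is trivial.
\end{theorem}

The arguments displayed in the introduction have excess at most one. Indeed, if $\Gamma$ is the group generated by $x_1,\dots,x_k,y$, then every subgroup of $\Gamma\otimes\Q$ of rank $r$ meets the span of the $x_j$ in rank at least $r-1$, and multiplicatively independent monomials in the $x_j$ are algebraically independent.

We have not tried to optimize the constant. The following example, of a classical type, shows that it cannot be lowered to $5$.

\begin{example}\label{ex5}
Let $y=1-x$ and $\zeta_6=e^{\pi i/3}$. Then
\[ [xy]+[-x^2/y]+[-y^2/x]+\sum_{w\in\{x,\,y,\,-x/y\}}\Bigl(6[w]-9[\zeta_6w]-9[\zeta_6^{-1}w]\Bigr) \]
is a functional equation of weight $5$ and excess one.
To see this, write $a=\dlog x$, $b=\dlog y$, $q=\dlog(1-xy)$.
The terms of $\beta_5$ that contain $q$ cancel because
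\[ (a+b)^4+(2a-b)^4+(2b-a)^4=9\bigl(a^4+b^4+(a-b)^4\bigr), \]
and the others cancel because
\[ -2(2a-b)^3+2(2b-a)^3+18(a-b)^3+6\bigl(a^3-b^3-(a-b)^3\bigr)=0. \]
The equation is non-trivial. Each element \eqref{triv} is supported on one line of $K^\times\otimes\Q$, whereas here the line of $xy$ carries the single term $[xy]$, and $\beta_5[xy]\ne0$.
\end{example}

\subsection{Passage to a torus}\label{subsec:torus}

Let $T$ be a complex torus with character lattice $\Lambda\cong\Z^r$. We write $x^\ell$ for the character attached to $\ell\in\Lambda$.
Choose one vector from each pair $\pm\ell$ of primitive vectors, and call the chosen vectors \emph{directions}.
A \emph{wall} is a pair $L=(\ell,\eta)$ consisting of a direction and a root of unity. We put $f_L=\eta x^\ell$ and identify $L$ with the hypersurface $f_L=1$.
A \emph{torsion coset} is a translate of a subtorus by a torsion point.

Modulo the formal relations \eqref{triv}, a term $[\zeta x^{k\ell}]$ with $k<0$ can be replaced by one with $k>0$, and for $k>0$ we have
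\begin{equation}\label{normal}
[\zeta x^{k\ell}]\equiv k^{n-1}\sum_{\eta^k=\zeta}[\eta x^\ell].
\end{equation}
We call the resulting combination of the $[f_L]$ a \emph{normal form}.

\begin{prop}\label{torus}
Let $Z\subset T$ be an irreducible subvariety of codimension at most one on which no non-trivial character is a root of unity.
Let $n\ge1426$, and suppose that a finite sum $\sum_L c_L[f_L]$ is annihilated by $\beta_n$ on $Z$.
Then $c_L=0$ for every wall $L$ such that $f_L$ is non-constant on $Z$.
\end{prop}

This implies Theorem~\ref{main}. The group generated by the $f_i$ and all roots of unity is the direct product of the roots of unity and a lattice $\Lambda\subset K^\times$.
The elements of $\Lambda$ define a rational map to the torus $T$ with character lattice $\Lambda$. The closure $Z$ of its image has codimension equal to the excess, and no non-trivial character is a root of unity on $Z$.
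By the proposition the normal form of $\xi$ is zero.

In the situation of the proposition, put $\omega_\ell=\dlog x^\ell|_Z$ and let $U$ be the span of these forms over $\C$.

\begin{lemma}\label{sym}
The tensor
\[ t=\sum_Lc_L\,\omega_\ell^{\otimes(n-1)}\otimes\dlog(1-f_L) \]
is symmetric and belongs to $U^{\otimes n}$. For every prime divisor $D$ of the normalization of $Z$, we have
\begin{equation}\label{res}
\sum_Lc_L\ord_D(1-f_L)\,\omega_\ell^{\otimes(n-1)}=0.
\end{equation}
\end{lemma}

\begin{proof}
By its form, $t$ is symmetric in the first $n-1$ factors. The vanishing of $\beta_n$ says that it is symmetric in the last two. Thus $t$ is symmetric, and since its first factor lies in $U$, so do all the others.
The forms in $U$ have no residue along $D$. Taking the residue in the last factor of $t$ gives \eqref{res}.
\end{proof}

\section{The case of a curve}\label{sec:curve}

In this section we prove Proposition~\ref{torus} when $r=2$ and $Z=C$ is a curve which is not a translate of a subtorus. Walls will now be called lines.
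We assume that $n\ge9$ and that the set $\LL$ of lines with $c_L\ne0$ is not empty, and we show that $n\le1425$.

\subsection{Points of intersection}

Let $F$ be an irreducible Laurent polynomial defining $C$. Its Newton polygon $\Delta$ has area $V>0$.
Let $X$ be the smooth projective model of $C$, of genus $g$, and let $S\subset X$ be the set of zeros and poles of the characters. Thus $X\setminus S$ is the normalization of $C$.

The map $\ell\mapsto\omega_\ell$ identifies $\Lambda\otimes\C$ with $U$. Otherwise, by taking a residue at a point of $S$, we would find a rational linear relation, and a non-trivial character would be constant on $C$.
We use this to regard elements of $U$ as linear forms in logarithmic coordinates $z=(z_1,z_2)$ on $T$.

Let $w(\ell)$ be the degree of $x^\ell$ on $X$.
By taking $x^\ell$ as a coordinate, one sees that for primitive $\ell$ it is the length of the image of $\Delta$ under $\det(\ell,\cdot\,)$.
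The image of $\Delta$ under $(\det(\ell,\cdot\,),\det(\ell',\cdot\,))$ therefore lies in a rectangle with sides $w(\ell)$ and $w(\ell')$, so
\begin{equation}\label{det}
|\det(\ell,\ell')|\,V\le w(\ell)\,w(\ell').
\end{equation}

For $P\in X$ and $L\in\LL$, put
\[ i_P(L)=\max\{0,\ord_P(1-f_L)\},\qquad i_P=\max_{L\in\LL}i_P(L). \]
If $P\in S$, at most one line has $i_P(L)>0$, because its direction must lie in the kernel of $\ord_P$.

If $P\notin S$ lies over $Q\in C$, take logarithmic coordinates vanishing at $Q$. Let $m_P=\min_j\ord_Pz_j$ be the multiplicity of the branch $P$.
For a line $L=(\ell,\eta)$ through $Q$ we have $i_P(L)=\ord_P\ell(z)\ge m_P$, with strict inequality for at most one $L$.
The multiplicity of $C$ at $Q$ is $m_Q=\sum_{P\mapsto Q}m_P$. We write $k_Q$ for the number of lines of $\LL$ through $Q$.

\begin{lemma}\label{rich}
If $Q\in C$ and $k_Q>0$, then $k_Q\ge n+1$ and $Q$ is a torsion point.
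\end{lemma}

\begin{proof}
The lines through $Q$ have distinct directions. By \eqref{res}, the $(n-1)$st powers of these directions are linearly dependent.
But the $(n-1)$st powers of at most $n$ pairwise non-proportional binary linear forms are independent. So $k_Q\ge n+1$.
In particular two independent characters take roots of unity as values at $Q$.
\end{proof}

Let $A$ be the set of $P\in X\setminus S$ with $i_P>0$, and let $\PP\subset C$ be its image. Put
\[ M=\sum_{Q\in\PP}m_Q=\sum_{P\in A}m_P,\qquad I=\sum_{P\in X}i_P, \]
\[ W=\sum_{(\ell,\eta)\in\LL}w(\ell),\qquad W_0=\sum_{Q\in\PP}m_Qk_Q. \]
Counting the zeros of all the functions $1-f_L$, and using Lemma~\ref{rich}, we obtain
\begin{equation}\label{W}
W=W_0+(I-M),\qquad I\ge M,\qquad W_0\ge(n+1)M.
\end{equation}

\subsection{Tangencies}

The term $I-M$ in \eqref{W} measures tangencies and intersections at infinity. The functional equation forces it to be small.

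\begin{prop}\label{tang}
We have $I\le3M$.
\end{prop}

\begin{proof}
We may assume that $I>M$. Let $e_1,e_2$ be a basis of $\Lambda$, and let $\omega_1,\omega_2$ be the corresponding forms. Put $\chi=2g-2+|S|$.
We bound $\chi$ from both sides. The order of a vector at $P$ will mean the least order of its components.

Consider the symmetric tensor
\[ H=t+\sum_{L\in\LL}c_L\,\frac{f_L}{1-f_L}\,\ell^{\otimes n}\ \in\ \C(X)\otimes U^{\otimes n}. \]
It satisfies $\ord_PH\ge-i_P$ for every $P$.
Since $I>M$, there is either a point $P\in A$ with $i_P>m_P$ or a point $P\in S$ with $i_P>0$. At such a point exactly one summand has a pole of order $i_P$. Hence $H\ne0$.

Since $\dlog(1-f_L)=-f_L\omega_\ell/(1-f_L)$, the tensor $H$ is annihilated by the $\C(X)$-linear map that sends its last factor $\ell$ to the form $\omega_\ell$. By symmetry the same holds for every factor. Therefore
\[ H=h\,\nu^{\otimes n},\qquad \nu=\omega_2e_1-\omega_1e_2, \]
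where $h$ is a non-zero rational section of the $(-n)$th power of the canonical bundle of $X$.
The order of $\nu$ is $m_P-1$ at $P\notin S$ and $-1$ at $P\in S$. It follows that
\begin{equation}\label{h1}
\ord_Ph\ge-i_P-n(m_P-1)\quad(P\in A),\qquad \ord_Ph\ge n-i_P\quad(P\in S).
\end{equation}

We claim that $\ord_Ph\ge0$ at all other points.
Let $P\notin A\cup S$ lie over $Q$, and take logarithmic coordinates centred at $Q$. No $f_L$ equals $1$ at $Q$, so for any choice of branches
\[ \Phi(z)=\frac{t(z,\dots,z)}{n!}+\sum_{L\in\LL}c_L\Li_n\bigl(f_L(Q)e^{\ell(z)}\bigr) \]
is holomorphic near $z=0$. Its $n$th derivative $D^n\Phi$ restricts to $H$ on the branch $P$.
Subtracting a polynomial of degree less than $n$, we may assume that $D^j\Phi(0)=0$ for $j<n$.
As $H$ annihilates the tangent vector of the branch, $D^{n-1}\Phi$ is constant on the branch, and hence zero. In the same way $D^{n-2}\Phi,\dots,\Phi$ vanish on it.
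Thus $\Phi$ is divisible by $F_P^n$, where $F_P$ is an irreducible local equation of the branch.
Now $F_P$ vanishes to order $m_P$ at the origin, so $D^n\Phi$ vanishes there to order at least $n(m_P-1)$.
This gives $\ord_PH\ge n(m_P-1)=n\ord_P\nu$, which is the claim.

The divisor of $h$ has degree $-n(2g-2)$. By \eqref{h1} and the claim,
\begin{equation}\label{upper}
\chi\le\frac In+M-|A|.
\end{equation}

For the lower bound we use the Wronskian $\omega_1^2\,d(\omega_2/\omega_1)$. It is a non-zero cubic differential, and up to a constant it does not depend on the basis of $U$.
If the non-zero elements of $U$ have the two orders $a<b$ at $P$, then the Wronskian has order $a+b-1$.

For $P\notin S$ we have $a=m_P-1$ and $b\ge\max(m_P,i_P-1)$. So the order is non-negative, and it is at least $m_P+i_P-3$.
For $P\in S$ we have $a=-1$ and $b\ge\max(0,i_P-1)$, so the order is at least $i_P-3$.
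The degree of the Wronskian is $3(2g-2)$, and therefore
\begin{equation}\label{lower}
3\chi\ge I+M-3|A|.
\end{equation}
From \eqref{upper} and \eqref{lower} we get $(1-3/n)I\le2M$. Since $n\ge9$, this gives $I\le3M$.
\end{proof}

\subsection{Counting incidences}

We need two estimates, whose proofs we give in \S\ref{subsec:lemmas}.
Without the multiplicities, the first is the theorem of Beukers and Smyth \cite{BS}.

\begin{lemma}\label{tors}
We have $\sum_Qm_Q^2\le22V$, where $Q$ runs over the torsion points of $C$.
\end{lemma}

\begin{lemma}\label{inc}
Let $Y=\sum|\det(\ell,\ell')|$, the sum being over the unordered pairs of distinct lines $(\ell,\eta),(\ell',\eta')$ in $\LL$.
For any set of $p$ torsion points of $T$, the number of incidences between these points and the lines of $\LL$ is at most $4p+4(Yp^2)^{1/3}$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{torus} for the curve $C$]
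By \eqref{W} and Proposition~\ref{tang} we have $W\le W_0+2M$. As $W>0$, it follows that $M>0$.

Let $p_j$ be the number of $Q\in\PP$ with $m_Q\ge j$. Then $\sum_jp_j=M$, and Lemmas~\ref{rich} and \ref{tors} give
\[ M_2:=\sum_{j\ge1}(2j-1)p_j=\sum_{Q\in\PP}m_Q^2\le22V. \]
Apply Lemma~\ref{inc} to each of the sets $\{Q\in\PP\mid m_Q\ge j\}$ and add the results:
\[ W_0\le4M+4Y^{1/3}\sum_{j\ge1}p_j^{2/3}. \]
We estimate the last sum as in Carlson's inequality. With $s=M_2/M$ and $u_j=s+2j-1$, convexity gives $\sum_ju_j^{-2}\le1/(2s)$. Hence by H\"older's inequality
\[ \sum_jp_j^{2/3}\le\Bigl(\sum_jp_ju_j\Bigr)^{2/3}\Bigl(\sum_ju_j^{-2}\Bigr)^{1/3}
\le\frac{(2M_2)^{2/3}}{(2s)^{1/3}}=(2MM_2)^{1/3}. \]
Moreover $Y\le W^2/(2V)$ by \eqref{det}. The area $V$ now cancels, and we find
\[ W\le6M+4\,(22\,W^2M)^{1/3}. \]
The ratio $\rho=W/M$ is at least $n+1$ by \eqref{W}, and it satisfies
\[ \rho^3-18\rho^2\le(\rho-6)^3\le1408\rho^2. \]
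Thus $n+1\le\rho\le1426$, as required.
\end{proof}

\subsection{Proofs of the two estimates}\label{subsec:lemmas}

\begin{proof}[Proof of Lemma~\ref{tors}]
We follow the argument of \cite{BS} and keep track of multiplicities.
By Bernstein's theorem \cite{Be}, if a Laurent polynomial $G$ is prime to $F$ and has Newton polygon $k\Delta$, then the intersection multiplicities of $F$ and $G$ in $T$ add up to at most $2kV$.
If $G$ has multiplicity $m_Q$ at $Q$, then the intersection multiplicity at $Q$ is at least $m_Q^2$.

The stabilizer of $C$ in $T$ is finite. Passing to the quotient by it divides both sides of the inequality by its order. We may therefore assume that it is trivial.
Scale $F$ so that one of its coefficients is $1$.
If $F$ is not defined over $\Q^{\rm ab}$, choose an automorphism $\sigma$ of $\C$ which fixes $\Q^{\rm ab}$ and moves $F$. Then $G=F^\sigma$ gives the bound $2V$.

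Otherwise, translate $C$ by a torsion point so that it is defined over $\Q(\zeta_N)$ with $N$ as small as possible. Then $N$ is odd or divisible by $4$.
Let $Q\in C$ be a torsion point, and let $N'$ be the least common multiple of its order and $N$. In what follows $\varepsilon$ denotes one of the four points of $T$ with $\varepsilon^2=1$.

(i) Suppose that $4\nmid N'$. Let $\sigma$ be the automorphism of $\Q(\zeta_{N'})$ which squares the roots of unity of odd order. Then $Q^\sigma=\varepsilon Q^2$ for some $\varepsilon$, and so
\[ G(x)=F^\sigma(\varepsilon x^2) \]
has multiplicity $m_Q$ at $Q$. The polynomial $F^\sigma$ does not depend on $Q$, and $G$ has Newton polygon $2\Delta$.
If $F$ divided $G$, so would its four distinct translates by the points $\varepsilon$, and a translate of $4\Delta$ would lie in $2\Delta$. So $G$ is prime to $F$.
The points of this kind contribute at most $4\cdot4V$.

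If $4\mid N'$, let $\sigma$ be given by $\zeta_{N'}\mapsto\zeta_{N'}^{1+N'/2}$. Then $Q^\sigma=\varepsilon Q$ with $\varepsilon=Q^{N'/2}$, and there are two further cases.

(ii) Suppose that $N\mid N'/2$. Then $F^\sigma=F$ and $\varepsilon\ne1$. The polynomial $F(\varepsilon x)$ is prime to $F$ and has multiplicity $m_Q$ at $Q$. These points contribute at most $3\cdot2V$.

(iii) Suppose that $N\nmid N'/2$. Then $4\mid N$, and $\sigma$ acts on $\Q(\zeta_N)$ by $\zeta_N\mapsto-\zeta_N$.
The polynomial $F^\sigma(\varepsilon x)$ has multiplicity $m_Q$ at $Q$, and it is prime to $F$.
Indeed, suppose that $C^\sigma=\varepsilon C$. Choose a point $a$ with coordinates in $\{1,\zeta_N\}$ such that $a^\sigma=\varepsilon a$. Then $aC$ is fixed by $\sigma$, so it is defined over $\Q(\zeta_{N/2})$, contrary to the choice of $N$.
These points contribute at most $4\cdot2V$.

For odd $N$ only (i) and (ii) occur, giving $22V$. For $4\mid N$ only (ii) and (iii) occur, giving $14V$.
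\end{proof}

\begin{proof}[Proof of Lemma~\ref{inc}]
We use Sz\'ekely's argument \cite{Sz}, with the crossing lemma of \cite{ACNS,Lei}: a drawing in the plane of a simple graph with $v$ vertices and $e\ge4v$ edges has at least $e^3/(64v^2)$ crossings.

Identify the maximal compact subgroup of $T$ with $\R^2/\Z^2$. It contains the given points, and each line meets it in a closed geodesic. Two distinct such geodesics have $|\det(\ell,\ell')|$ points in common.
Lift the points and geodesics to $\R^2$, and keep the square $[0,R)^2$ for a large integer $R$.

Take the $R^2p$ lifted points as vertices, and join two of them if they are consecutive on a lifted line. The graph is simple, since two points lie on at most one straight line.
Let $J$ be the number of incidences on the torus. Only $O(R)$ lifted lines meet the square, so there are $R^2J-O(R)$ edges. There are at most $R^2Y$ crossings.
The crossing lemma gives
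\[ R^2J-O(R)\le4R^2p+4\bigl(R^2Y\cdot R^4p^2\bigr)^{1/3}. \]
Divide by $R^2$ and let $R\to\infty$.
\end{proof}

\section{Several variables and Goncharov's complex}\label{sec:several}

\subsection{End of the proof}

\begin{proof}[Proof of Proposition~\ref{torus}]
Suppose that $c_{L_0}\ne0$ for a wall $L_0=(\ell_0,\eta_0)$ with $f_{L_0}$ non-constant on $Z$.

First let $Z$ be a translate of a subtorus, possibly $T$ itself. Then $f_{L_0}$ maps $Z$ onto $\C^\times$, and we choose a component $D$ of $Z\cap L_0$.
A second wall containing $D$ would have a different direction. Then $D$ would be a torsion coset of codimension two, and $Z$ would be a coset of codimension one containing a torsion point. This is excluded by the hypothesis on $Z$.
Hence \eqref{res} has only one non-zero term, which is a contradiction. This covers $r\le1$, and with Section~\ref{sec:curve} it covers $r=2$.

Now let $r\ge3$, let $Z$ be a hypersurface which is not a translate of a subtorus, and use induction on $r$.
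Choose a primitive $\lambda\in\Lambda$ which is not in the rational span of any two (not necessarily distinct) directions occurring in the sum, and such that $\omega_\lambda\wedge\omega_{\ell_0}\ne0$ as a $2$-form on $Z$.
Since $r\ge3$ and $\dim Z\ge2$, this excludes only finitely many proper subspaces of $\Lambda\otimes\Q$.

By Laurent's theorem \cite{La}, a subvariety of $T$ contains only finitely many maximal torsion cosets. In particular $Z$ contains only finitely many torsion cosets of codimension two in $T$.
So for all but finitely many roots of unity $\zeta$, the fibre $Z\cap\{x^\lambda=\zeta\}$ has a component $D$ with the following two properties.
It is not a torsion coset, and it meets the part of the smooth locus of $Z$ where $\omega_\lambda\wedge\omega_{\ell_0}\ne0$. The second property shows that $f_{L_0}$ is non-constant on $D$.

Translation by a torsion point identifies $\{x^\lambda=\zeta\}$ with the torus whose character lattice is $\Lambda/\Z\lambda$. In this torus $D$ is a hypersurface on which no non-trivial character is a root of unity.
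The occurring directions have non-zero and pairwise non-proportional images in $\Lambda/\Z\lambda$.
In particular no $f_L$ in the sum is identically $1$ on $D$. All the forms in $\beta_n$ can thus be restricted to $D$, and $\sum_Lc_L[f_L|_D]$ is annihilated by $\beta_n$.

Put this sum in normal form. Different directions do not mix, and for a fixed direction different roots of unity give disjoint sets of terms in \eqref{normal}.
So $L_0$ gives rise to a wall with a non-zero coefficient whose function is non-constant on $D$. This contradicts the induction hypothesis.
\end{proof}

The proof of Theorem~\ref{main} is now complete.

\subsection{Cocycles in the polylogarithmic complex}\label{subsec:gon}

Here all groups are tensored with $\Q$, and tensor products are over $\Q$.
Goncharov's complex \cite{Go} of weight $n$ begins with
\[ \mathcal B_n(K)\longrightarrow\mathcal B_{n-1}(K)\otimes K^\times\longrightarrow\mathcal B_{n-2}(K)\otimes\textstyle\bigwedge^2K^\times, \]
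where $\{f\}_n\mapsto\{f\}_{n-1}\otimes f$ and $\{f\}_{n-1}\otimes g\mapsto\{f\}_{n-2}\otimes f\wedge g$.
Its cohomology in the middle is expected to be the motivic cohomology group $H^2(K,\Q(n))$.
We use two standard properties of the groups $\mathcal B_m(K)$. The inversion and distribution relations hold in them, and $\beta_m$ factors through them, by iteration of the differential.

\begin{cor}
Let $n\ge1428$, and let $\sum_i\{f_i\}_{n-1}\otimes g_i$ be a cocycle. Suppose that the rank of the group generated by the $f_i$ exceeds the transcendence degree of $\C(f_1,f_2,\dots)$ by at most one.
Then the cocycle is cohomologous to an element of the form $\sum_j\{a_j\}_{n-1}\otimes g_j'$ with constants $a_j\in\C$.
\end{cor}

\begin{proof}
Construct $T$ and $Z$ from the $f_i$ as in \S\ref{subsec:torus}.
Apart from terms with constant first entry, the cocycle can be written as $\sum_L\{f_L\}_{n-1}\otimes g_L$ with distinct walls $L$ and non-constant $f_L$.
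Let $\varphi$ be any alternating bilinear form on $K^\times\otimes\Q$. Applying $\beta_{n-2}\otimes\varphi$ to the cocycle condition shows that
\[ \beta_{n-2}\Bigl(\sum_L\varphi(f_L,g_L)[f_L]\Bigr)=0. \]
By Proposition~\ref{torus}, every $\varphi(f_L,g_L)$ vanishes. Hence $g_L$ is a rational multiple of $f_L$ in $K^\times\otimes\Q$, and $\{f_L\}_{n-1}\otimes g_L$ is a multiple of the coboundary of $\{f_L\}_n$.
\end{proof}

\begin{remark}
The restriction on the excess is used in Lemma~\ref{rich}. On a curve in a torus of dimension three or more, a point lying on many walls need not be a torsion point, and we have no substitute for Lemma~\ref{tors}.
For excess one, the largest weight of a non-trivial equation lies between $5$ and $1425$. We do not know its exact value.
\end{remark}

\end{document}
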